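\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\begin{document}
\title[A short proof of Murakami's asymptotic formula]
{A short proof of Murakami's asymptotic formula for the colored Jones polynomial of the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of H.~Murakami's formula for the large $N$ behavior of the colored Jones polynomial of the figure-eight knot at $\exp((u+2\pi i)/N)$, which involves a Chern--Simons invariant and a twisted Reidemeister torsion.
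The polynomial is written as an integral around a fixed rectangle; Laplace's method applies on one side, and monotonicity disposes of the other three.
\end{abstract}
\keywords{colored Jones polynomial, volume conjecture, figure-eight knot, Laplace's method}
\subjclass[2020]{Primary 57K14; Secondary 57K16, 41A60}
\maketitle

\section{Introduction}
For a knot $K\subset S^3$, write $J_N(K;q)$ for its $N$-dimensional colored Jones polynomial, scaled to take the value $1$ on the unknot.
A conjecture of Kashaev, in the form given to it by H.~Murakami and J.~Murakami, relates these polynomials to the simplicial volume $\Vol(K)$ of the knot complement.
\begin{conj}[Volume Conjecture \cite{Kashaev,MM}]
Every knot $K$ satisfies
\begin{equation*}
  \lim_{N\to\infty}\frac{2\pi}{N}\log\bigl|J_N(K;e^{2\pi i/N})\bigr|=\Vol(K).
\end{equation*}
\end{conj}
Much more is known for the figure-eight knot $E$.
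Murakami and Yokota \cite{MY} replaced $2\pi i$ by a nearby number $2\pi i+u$ and found an $\SL(2;\C)$ Chern--Simons invariant in the growth rate.
For $u=0$, Andersen and Hansen \cite{AH} determined the whole leading term, which is $3^{-1/4}N^{3/2}\exp(N\Vol(E)/2\pi)$.
The leading term for positive $u$ is the main theorem of \cite{Murakami13}.
The purpose of this paper is to give a short proof of that theorem, including the error term that was added in \cite{Murakami23}.
\begin{thm}[Murakami \cite{Murakami13,Murakami23}]\label{thm:main}
Suppose that $0<u<\log((3+\sqrt{5})/2)$, and let $\xi:=u+2\pi i$.
As $N\to\infty$,
\begin{equation}\label{eq:main}
  J_N(E;e^{\xi/N})
  =
  \frac{\sqrt{-\pi}}{2\sinh(u/2)}\,
  T(u)^{1/2}
  \left(\frac{N}{\xi}\right)^{1/2}
  \exp\left(\frac{N}{\xi}S(u)\right)
  \bigl(1+O(N^{-1})\bigr),
\end{equation}
where $\varphi(u):=\arccosh(\cosh u-1/2)$ and
\begin{align*}
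  S(u)&:=\Li_2(e^{u-\varphi(u)})-\Li_2(e^{u+\varphi(u)})-u\varphi(u),\\
  T(u)&:=\frac{2}{\sqrt{(e^u+e^{-u}+1)(e^u+e^{-u}-3)}}.
\end{align*}
\end{thm}
The quantity $S(u)$ determines the Chern--Simons invariant of an irreducible representation $\pi_1(S^3\setminus E)\to\SL(2;\C)$ with meridian eigenvalues $e^{\pm u/2}$, and $T(u)$ is its twisted Reidemeister torsion up to sign.
This interpretation is explained in \cite{Murakami13} and plays no part in the proof.
\begin{rem}\label{rem:branch}
The branches agree with those of \cite{Murakami13}.
The hypothesis says that $u>0$ and $2\cosh u<3$; in particular $u<1$.
Define $\theta\in(0,\pi/3)$ by
\begin{equation}\label{eq:theta}
  2\cosh u-2\cos\theta=1.
\end{equation}
Then $\varphi(u)=-i\theta$.
The dilogarithm $\Li_2(w):=-\int_0^w\log(1-t)\,dt/t$ is cut along $[1,\infty)$.
Logarithms and square roots are principal, and the square root of a negative number is a positive multiple of $i$.
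Thus $T(u)=-i/\sin\theta$ and
\begin{equation}\label{eq:root}
  \sqrt{-\pi}\;T(u)^{1/2}\left(\frac{N}{\xi}\right)^{1/2}
  =
  \left(\frac{\pi\lambda}{\sin\theta}\right)^{1/2},
  \qquad\text{where }\lambda:=\frac{iN}{\xi}.
\end{equation}
\end{rem}

We know of two earlier proofs.
Both interpolate the terms of a sum for $J_N$ by Faddeev's quantum dilogarithm \cite{Faddeev}.
The one in \cite{Murakami13} follows \cite{Kashaev,AH} in turning the sum into a contour integral.
It needs bounds for the quantum dilogarithm at the edge of a strip, an exact evaluation of a ratio of its values, and separate dilogarithm estimates on six segments.
Wong and Au \cite{WA} extended this method.
The proof in \cite{Murakami23}, which covers $\xi=u+2p\pi i$ for all integers $p\ge1$, uses Ohtsuki's form of the Poisson summation formula \cite{Ohtsuki}.
Its hypotheses are checked by studying the connected components of three sublevel sets in a hexagon.
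See \cite{Murakami25,Murakami26} for other values of $\xi$.

We keep the outline of \cite{Murakami13}: interpolate, take residues, and localize at a critical point.
Two changes remove most of the work.
First, we obtain the interpolation by convolving the potential function with a $\cosh^{-2}$ kernel.
Its convergence up to the edge of the strip then follows from continuity, and the normalizing constant from Taylor's formula.
Second, we integrate around a rectangle.
On its left side the potential is $i$ times a real function of one variable, and on the other sides it is controlled by its horizontal derivative.
No value of the dilogarithm has to be estimated.

Several ingredients are borrowed.
Solving a difference equation with this kernel is classical; see N\"orlund \cite{Norlund}.
For a single dilogarithm the convolution is, after an integration by parts, Woronowicz's formula for Faddeev's function \cite{Woronowicz,GK}.
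So our interpolating function is in substance Murakami's, although we use nothing from the theory of the quantum dilogarithm.
The form \eqref{eq:F} of the potential, the formula \eqref{eq:dF}, and the line containing the left side of our rectangle all appear in \cite{Murakami23}.
The residue kernel is that of the Abel--Plana formula, which Bettin and Drappeau \cite{BD} applied to Kashaev's invariant.
Apart from basic complex analysis, the only result we quote is the formula \eqref{eq:HL} of Habiro and Le.

Section~\ref{sec:integral} derives the contour integral, and Section~\ref{sec:asymptotics} deduces Theorem~\ref{thm:main} from it.
Three statements used on the way are proved in Sections~\ref{sec:FN} to \ref{sec:S}.

\section{A contour integral for the colored Jones polynomial}\label{sec:integral}
From now on $u$ is fixed, and constants are independent of $N$.
Habiro and Le showed that
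\begin{equation}\label{eq:HL}
  J_N(E;q)=\sum_{k=0}^{N-1}\prod_{l=1}^{k}\bigl(q^{N}+q^{-N}-q^{l}-q^{-l}\bigr);
\end{equation}
a proof is in \cite[Theorem~5.1]{Masbaum}.
With $h:=\xi/N$ and $f(z):=2\cosh u-2\cosh z$, this gives
\begin{equation}\label{eq:sum}
  J_N(E;e^{h})=\sum_{k=0}^{N-1}\prod_{l=1}^{k}f(lh).
\end{equation}

The potential function is
\begin{equation}\label{eq:F}
  F(z):=uz+\Li_2(e^{-u-z})-\Li_2(e^{-u+z}).
\end{equation}
It is holomorphic off the rays $\{x+2\pi im\mid x\in\R,\ |x|\ge u\}$, $m\in\Z$, and
\begin{equation}\label{eq:dF}
  F'(z)=u+\log(1-e^{-u-z})+\log(1-e^{-u+z})=\log f(z).
\end{equation}
The last logarithm is indeed the principal one, because the numbers $1-e^{-u\pm z}$ are either both positive or on opposite sides of the real axis.
Let $\Sigma$ be the closed strip $0\le\Im z\le2\pi$.
By its defining integral, $\Li_2(w)$ is continuous up to each side of its cut, the point $1$ included, and is $O(\log^2|w|)$ at infinity.
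Hence $F$ extends continuously from the interior of $\Sigma$ to $\Sigma$, and
\begin{equation}\label{eq:growth}
  F(z)=O(1+|z|^2)\qquad(z\in\Sigma).
\end{equation}

Put $c:=\pi i/\xi$, so that $\Re c>0$, and define for $z\in\Sigma$
\begin{equation*}
  F_N(z):=\int_{-\infty}^{\infty}F\Bigl(z+\frac{s}{N}\Bigr)\rho(s)\,ds,
  \qquad
  \rho(s):=\frac{c}{2\cosh^2(cs)}.
\end{equation*}
Since $\rho$ is continuous on $\R$ and decays exponentially, \eqref{eq:growth} shows that $F_N$ is continuous on $\Sigma$ and holomorphic in its interior.
\begin{lem}\label{lem:FN}
The functions $F_N$ have the following properties.
\begin{enumerate}
\item[(i)]
$F_N(z+h/2)-F_N(z-h/2)=h\log f(z)$ whenever both points $z\pm h/2$ are interior to $\Sigma$.
\item[(ii)]
$F_N\to F$ uniformly on compact subsets of $\Sigma$.
\item[(iii)]
$F_N=F+O(N^{-2})$ uniformly on $\{z\in\Sigma\mid|\Re z|\le u/2\}$.
\end{enumerate}
\end{lem}
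We postpone the proof to Section~\ref{sec:FN}.

Put $z_k:=(k+1/2)h$ for $k\in\Z$.
By (i), the $k$th term of \eqref{eq:sum} equals $\exp\bigl((F_N(z_k)-F_N(z_0))/h\bigr)$.
The points $z_k$ are the poles of
\begin{equation*}
  \chi(z):=\frac{1}{1+e^{2\pi iz/h}},
\end{equation*}
and each has residue $-h/(2\pi i)$.
Let $\Gamma$ be the clockwise boundary of the rectangle
\begin{equation*}
  R:=\{x+iy\mid0\le x\le3,\ 0\le y\le2\pi\}.
\end{equation*}
The poles $z_0,\dots,z_{N-1}$ lie inside $R$ and the others lie outside.
The residue theorem, which needs only continuity on the boundary, gives the exact formula
\begin{equation}\label{eq:integral}
  J_N(E;e^h)=e^{-F_N(h/2)/h}\cdot\frac{1}{h}\int_{\Gamma}e^{F_N(z)/h}\chi(z)\,dz.
\end{equation}

We will need the bound
\begin{equation}\label{eq:chi}
  |\chi(z)|\le C\min\bigl\{1,|e^{-2\pi iz/h}|\bigr\}\qquad(z\in\Gamma).
\end{equation}
To see it, note that every $z_k$ is at distance at least $u/(2N)$ from $\Gamma$.
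So $v:=z/h$ stays at distance at least $u/(2|\xi|)$ from $\Z+1/2$.
On the set of such $v$ the function $1/(1+e^{2\pi iv})$ is bounded, since it has period $1$ and finite limits as $\Im v\to\pm\infty$.
Thus $\chi$ is bounded on $\Gamma$, and the identity $\chi=e^{-2\pi iz/h}(1-\chi)$ gives the other half of \eqref{eq:chi}.

\section{Asymptotics of the contour integral}\label{sec:asymptotics}
We begin with the left side of $R$.
Since $F(0)=0$, \eqref{eq:dF} gives
\begin{equation*}
  F(iy)=iG(y),\qquad G(y):=\int_0^y\log(2\cosh u-2\cos t)\,dt.
\end{equation*}
Put $y_0:=2\pi-\theta$.
By \eqref{eq:theta}, $G'$ is negative on $[0,\theta)$, positive on $(\theta,y_0)$, and negative on $(y_0,2\pi]$.
Moreover $G(0)=0$, while $G(2\pi)=2\pi u>0$ by \eqref{eq:F}.
Therefore
\begin{equation}\label{eq:max}
  G(y)<G(y_0)\quad\text{for }y\in[0,2\pi]\setminus\{y_0\},
  \qquad
  G''(y_0)=-2\sin\theta.
\end{equation}

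The size of the integrand in \eqref{eq:integral} is governed by the continuous functions
\begin{equation*}
  H_0(z):=\Re\bigl(\overline{\xi}F(z)\bigr),
  \qquad
  H_1(z):=\Re\bigl(\overline{\xi}(F(z)-2\pi iz)\bigr).
\end{equation*}
Indeed $1/h=N\overline{\xi}/|\xi|^2$, so Lemma~\ref{lem:FN}(ii) and \eqref{eq:chi} show that, uniformly on $\Gamma$,
\begin{equation}\label{eq:size}
  \bigl|e^{F_N(z)/h}\chi(z)\bigr|
  \le
  C\exp\left(\frac{N}{|\xi|^2}\Bigl(\min\{H_0(z),H_1(z)\}+o(1)\Bigr)\right).
\end{equation}
The next two statements are proved in Sections~\ref{sec:height} and \ref{sec:S}.
\begin{prop}\label{prop:height}
Put $M:=2\pi G(y_0)$.
Then $\min\{H_0,H_1\}<M$ at every point of $\Gamma$ other than $iy_0$.
\end{prop}
\begin{lem}\label{lem:S}
The critical value $F(iy_0)=iG(y_0)$ equals $S(u)$.
\end{lem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\lambda=iN/\xi=i/h$, and note that $\Re\lambda=2\pi N/|\xi|^2$.
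Let $I\subset\Gamma$ be the segment from $\pi i$ to $2\pi i$; it contains $iy_0$ in its interior.
By Proposition~\ref{prop:height} and compactness, $\min\{H_0,H_1\}$ stays below a constant smaller than $M$ on $\Gamma\setminus I$.
By \eqref{eq:size}, the integral over $\Gamma\setminus I$ is therefore exponentially smaller than $e^{NM/|\xi|^2}=|e^{\lambda G(y_0)}|$.

For $z=iy\in I$, the number $|e^{2\pi iz/h}|=e^{-2\pi uyN/|\xi|^2}$ is exponentially small, and so is $\chi(z)-1$.
Together with Lemma~\ref{lem:FN}(iii) this gives
\begin{equation}\label{eq:local}
  \frac{1}{h}\int_Ie^{F_N(z)/h}\chi(z)\,dz
  =
  \lambda\int_{\pi}^{2\pi}e^{\lambda G(y)}\bigl(1+O(N^{-1})\bigr)\,dy.
\end{equation}
Now we apply Laplace's method.
The only critical point of $G$ in $[\pi,2\pi]$ is $y_0$.
So by \eqref{eq:max} the equation $G(y)=G(y_0)-t^2\sin\theta$ defines a smooth increasing change of variable onto an interval $[t_-,t_+]$ with $t_-<0<t_+$, and $dy/dt=1+at+O(t^2)$ for a constant $a$.
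The right side of \eqref{eq:local} becomes
\begin{multline*}
  \lambda e^{\lambda G(y_0)}
  \int_{t_-}^{t_+}e^{-\lambda t^2\sin\theta}\bigl(1+at+O(t^2+N^{-1})\bigr)\,dt
  \\
  =
  \lambda e^{\lambda G(y_0)}
  \left(\Bigl(\frac{\pi}{\lambda\sin\theta}\Bigr)^{1/2}+O(N^{-3/2})\right).
\end{multline*}
Here we extended the integral of the terms $1+at$ to $\R$, at an exponentially small cost, and bounded the remainder in absolute value.

It remains to evaluate the first factor in \eqref{eq:integral}.
By Lemma~\ref{lem:FN}(iii) and Taylor's formula at $0$,
\begin{equation*}
  \frac{F_N(h/2)}{h}
  =\frac{F'(0)}{2}+O(N^{-1})
  =\log\bigl(2\sinh(u/2)\bigr)+O(N^{-1}),
\end{equation*}
since $f(0)=4\sinh^2(u/2)$.
Altogether,
\begin{equation*}
  J_N(E;e^{\xi/N})
  =
  \frac{1}{2\sinh(u/2)}
  \left(\frac{\pi\lambda}{\sin\theta}\right)^{1/2}
  e^{\lambda G(y_0)}\bigl(1+O(N^{-1})\bigr).
\end{equation*}
By \eqref{eq:root} and Lemma~\ref{lem:S}, this is \eqref{eq:main}.
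\end{proof}

\section{Proof of Lemma~\ref{lem:FN}}\label{sec:FN}
(i)
In the integral defining $F_N(z\pm h/2)$, substitute $\zeta=z\pm h/2+s/N$.
Then $cs=\pi i(\zeta-z)/h\mp\pi i/2$, and so
\begin{equation*}
  F_N(z\pm h/2)
  =
  \frac{\pi i}{2h}\int_{z\pm h/2+\R}\frac{F(\zeta)\,d\zeta}{\sin^2\bigl(\pi(\zeta-z)/h\bigr)}.
\end{equation*}
Between these two horizontal lines the integrand decays exponentially at both ends.
Its only singularity there is $\zeta=z$, with residue $(h/\pi)^2F'(z)$.
The line through $z+h/2$ is the upper one, and hence
\begin{equation*}
  F_N(z+h/2)-F_N(z-h/2)
  =\frac{\pi i}{2h}\cdot(-2\pi i)\cdot\frac{h^2}{\pi^2}F'(z)
  =h\log f(z).
\end{equation*}

(ii)
Since $\rho$ is the derivative of $\tanh(cs)/2$ and $\Re c>0$, we have $\int_{\R}\rho(s)\,ds=1$.
Thus
\begin{equation}\label{eq:difference}
  F_N(z)-F(z)=\int_{-\infty}^{\infty}\bigl(F(z+s/N)-F(z)\bigr)\rho(s)\,ds.
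\end{equation}
The supremum of $|F(z+s/N)-F(z)|$ over $z$ in a compact subset of $\Sigma$ tends to $0$ for each $s$, by continuity, and is $O(1+s^2)$ by \eqref{eq:growth}.
Now apply dominated convergence.

(iii)
Uniformly for $z\in\Sigma$ with $|\Re z|\le u/2$ and for all real $t$,
\begin{equation*}
  F(z+t)-F(z)=tF'(z)+O(t^2).
\end{equation*}
For $|t|\le u/4$ this is Taylor's formula, as $F$ is holomorphic on $|\Re z|<u$.
For $|t|>u/4$ it follows from \eqref{eq:growth}.
Insert it in \eqref{eq:difference} with $t=s/N$.
The linear term integrates to zero because $\rho$ is even, and the rest is $O(N^{-2})$.
\qed

\section{Proof of Proposition~\ref{prop:height}}\label{sec:height}
Write $z=x+iy$.
Since $\Re(\overline{\xi}w)=u\Re w+2\pi\Im w$ for any $w\in\C$, we have
\begin{equation*}
  H_0(iy)=2\pi G(y),
  \qquad
  H_1=H_0+2\pi uy-4\pi^2x,
\end{equation*}
and, wherever \eqref{eq:dF} applies,
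\begin{equation}\label{eq:dH}
  \frac{\partial H_0}{\partial x}=u\log|f|+2\pi\arg f.
\end{equation}
In the interior of $R$ we have $|f|\le3+2\cosh3<e^4$ and $\arg f<\pi$.
As $u<1$, it follows that
\begin{equation*}
  \frac{\partial H_1}{\partial x}<4+2\pi^2-4\pi^2<-15.
\end{equation*}
By continuity, $H_1+15x$ is non-increasing from left to right along every horizontal segment of $R$, including the top and the bottom.
We now go around $\Gamma$, using \eqref{eq:max}.
\begin{itemize}
\item
On the left side, $H_0(iy)=2\pi G(y)<M$ unless $y=y_0$.
\item
On the top side, $0<f(x+2\pi i)\le2\cosh u-2<1$ for $0\le x<u$.
So by \eqref{eq:dH}, $H_0$ decreases from $H_0(2\pi i)<M$ until we reach $\xi=u+2\pi i$.
At that point $H_1=H_0$, and from there on $H_1$ decreases.
\item
On the right side, $H_1(3+iy)\le H_1(iy)-45\le M+4\pi^2-45<M$.
\item
On the bottom side, $H_1(x)\le H_1(0)=0<M$.\qed
\end{itemize}

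\section{Proof of Lemma~\ref{lem:S}}\label{sec:S}
For $0<y<2\pi$ put
\begin{equation*}
  P(y):=\Li_2(e^{u-iy})-\Li_2(e^{u+iy})-iu(y-2\pi).
\end{equation*}
Neither $e^{u-iy}$ nor $e^{u+iy}$ meets the cut, and
\begin{equation*}
  P'(y)=i\bigl(\log|1-e^{u+iy}|^2-u\bigr)=i\log(2\cosh u-2\cos y)=iG'(y).
\end{equation*}
At $y=\pi$ the two dilogarithms cancel, both in $P$ and in \eqref{eq:F}, so $P(\pi)=\pi iu=F(\pi i)$.
Hence $P(y)=F(iy)$ on $(0,2\pi)$.
Finally $iy_0=2\pi i+\varphi(u)$, which gives $F(iy_0)=P(y_0)=S(u)$.
\qed

\begin{thebibliography}{99}
\bibitem{AH}
J.~E. Andersen and S.~K. Hansen, \emph{Asymptotics of the quantum invariants for surgeries on the figure 8 knot}, J. Knot Theory Ramifications \textbf{15} (2006), no.~4, 479--548.

\bibitem{BD}
S.~Bettin and S.~Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, arXiv:1905.02045.

\bibitem{Faddeev}
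L.~D. Faddeev, \emph{Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. \textbf{34} (1995), no.~3, 249--254.

\bibitem{GK}
S.~Garoufalidis and R.~Kashaev, \emph{Resurgence of Faddeev's quantum dilogarithm}, arXiv:2008.12465.

\bibitem{Kashaev}
R.~M. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. \textbf{39} (1997), no.~3, 269--275.

\bibitem{Masbaum}
G.~Masbaum, \emph{Skein-theoretical derivation of some formulas of Habiro}, Algebr. Geom. Topol. \textbf{3} (2003), 537--556.

\bibitem{Murakami13}
H.~Murakami, \emph{The coloured Jones polynomial, the Chern--Simons invariant, and the Reidemeister torsion of the figure-eight knot}, J. Topol. \textbf{6} (2013), no.~1, 193--216; arXiv:1102.3530.

\bibitem{Murakami23}
H.~Murakami, \emph{The colored Jones polynomial of the figure-eight knot and a quantum modularity}, Canad. J. Math., published online 2023; arXiv:2209.07751.

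\bibitem{Murakami25}
H.~Murakami, \emph{The asymptotic behaviors of the colored Jones polynomials of the figure-eight knot, and an affine representation}, Algebr. Geom. Topol. \textbf{25} (2025), no.~6, 3523--3583.

\bibitem{Murakami26}
H.~Murakami, \emph{The generalized volume conjecture for the figure-eight knot parametrized by a complex number with small imaginary part}, arXiv:2602.01049.

\bibitem{MM}
H.~Murakami and J.~Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. \textbf{186} (2001), no.~1, 85--104.

\bibitem{MY}
H.~Murakami and Y.~Yokota, \emph{The colored Jones polynomials of the figure-eight knot and its Dehn surgery spaces}, J. Reine Angew. Math. \textbf{607} (2007), 47--68.

\bibitem{Norlund}
N.~E. N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer, Berlin, 1924.

\bibitem{Ohtsuki}
T.~Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. \textbf{7} (2016), no.~4, 669--735.

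\bibitem{WA}
K.~H. Wong and T.~K.-K. Au, \emph{Asymptotic behavior of the colored Jones polynomials and Turaev--Viro invariants of the figure eight knot}, arXiv:1711.11290.

\bibitem{Woronowicz}
S.~L. Woronowicz, \emph{Quantum exponential function}, Rev. Math. Phys. \textbf{12} (2000), no.~6, 873--920.
\end{thebibliography}
\end{document}
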